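\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\cdlin}{\ensuremath{\mathsf{CD}{\circ}\mathsf{Lin}}}
\newcommand{\dlc}{\ensuremath{\mathsf{DelayC}_{\mathsf{lin}}}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\fr}[1]{\mathbf{#1}}
\title{Constant-Delay Enumerability of Conjunctive Queries Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that it is undecidable whether the answers to a given conjunctive query (CQ) can be enumerated with linear preprocessing and constant delay. When the enumeration phase may write only a constant amount of memory, this needs no complexity assumption. When memory is unrestricted, it holds provided that clique detection takes superlinear time on graphs of small polynomial degree. Both statements carry over to unions of self-join free CQs, and to ontology-mediated queries with a self-join free CQ, functional roles and role inclusions. The proof rests on an unconditional lower bound for enumeration. That bound also shows that a full self-join free CQ admits constant-memory enumeration if and only if it is acyclic, and that the two memory models differ.
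\end{abstract}

A central goal in the study of query enumeration is to determine which queries can be enumerated with linear preprocessing and constant delay. The class of such queries is called \dlc. Its subclass \cdlin{} also requires that the enumeration phase writes only a constant amount of memory. For CQs without self-joins, the tractable queries are the free-connex acyclic ones, subject to hypotheses from fine-grained complexity \cite{BDG,BB}. Lutz and Przyby{\l}ko \cite{LP} extend this picture to ontology-mediated queries (OMQs) with functional roles. Their lower bounds exclude self-joins and role inclusions, since admitting either would require a classification of CQs with self-joins.

That classification has remained open. The difficulty is that easy answers can pay for the time spent on hard ones. For example,
$$q_\Diamond(x_1,x_2,x_3,x_4)=E(x_1,x_2)\wedge E(x_2,x_3)\wedge E(x_1,x_4)\wedge E(x_4,x_3)$$
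is cyclic and yet in \dlc{} \cite{BGS,CS}. Every path of length two is an answer with $x_2=x_4$, so there is time to store these paths and pair up those with the same endpoints. Carmeli and Segoufin \cite{CS} classify CQs of arity at most two and CQs with a cyclic core. The same phenomenon occurs for unions of CQs (UCQs) \cite{CK}, where unions of two self-join free CQs have been classified \cite{BC}. Recent work treats TGDs \cite{CLP} and general functional dependencies \cite{Deeds}, and the former lists the case of self-joins as open.

We show that no effective classification exists. Our results are as follows.
\begin{itemize}
\item Membership in \cdlin{} is undecidable for CQs, even for full and connected ones (Theorem~\ref{thm:main}). No hypothesis is used. The tractable CQs are not even recursively enumerable, so no effective list of sufficient conditions covers them all.
\item The same holds for \dlc{} under a low-degree clique hypothesis. It follows from the hypothesis that \cite{BC} use for unions of two CQs. Here we do not obtain an unconditional result; no CQ is currently known to lie outside \dlc.
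\item Both results extend to unions of self-join free CQs, and to OMQs in $(\mathcal{ELIHF},\mathrm{CQ})$ whose CQ is self-join free and connected (Theorem~\ref{thm:ext}). Thus the classification of \cite{LP} has no effective extension to role inclusions.
\item Unconditionally, a full self-join free CQ is in \cdlin{} if and only if it is acyclic. Moreover $q_\Diamond\notin\cdlin$, so $\cdlin\neq\dlc$ (Theorem~\ref{thm:dich}). Whether these classes coincide is left open in \cite{Kaz,LP}.
\end{itemize}
To our knowledge, these are the first unconditional lower bounds for constant-delay enumeration of CQs on static databases. They come at a useful time, as the hyperclique conjecture in the form stated in \cite{LP} has been refuted \cite{Fischer,Alman,Chan}. (The earlier lower bounds need only a weaker form of it.)

The proof has two main ingredients. The first turns an instance of Post's correspondence problem (PCP) into an entropy inequality that governs whether a CQ has enough easy answers. The passage from entropies to numbers of answers follows \cite{KR,AKNS}, and paying with easy answers is the idea of \cite{CK,CS}. The undecidability results of \cite{Li,KY} concern inequalities with exact side conditions, which a query cannot enforce. We therefore prove the statement we need in full. It serves as a tool here, and we claim no priority for its purely information-theoretic content.

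The second ingredient is a lower bound against arbitrary read-only data structures of linear size. It builds on cell sampling \cite{PTW,Larsen} and on a hitting-set argument familiar from locally decodable codes \cite{KT}. Cell sampling alone does not suffice, because every answer to a CQ has a certificate of constant size and the algorithm chooses the order of the answers. The proofs of both ingredients are in the appendix.

\section{Preliminaries}

\paragraph{Queries.}
Relation symbols have arbitrary arity, and a database is a finite set of facts. A CQ is \emph{full} if it has no quantified variables, \emph{self-join free} if no relation symbol occurs twice, and \emph{acyclic} if it has a join tree. Its \emph{Gaifman graph} joins variables that share an atom, and the CQ is \emph{connected} if this graph is. A UCQ is a finite union of CQs of the same arity. We write $[n]=\{1,\dots,n\}$.

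\paragraph{Ontology-Mediated Queries.}
An OMQ is a triple $(\mathcal O,\Sigma,q)$ of an ontology, a data schema and a CQ. It is evaluated on $\Sigma$-databases under certain answer semantics with standard names, as in \cite{LP}. Of $\mathcal{ELIHF}$ we need only role inclusions $r\sqsubseteq r'$ and functionality assertions $\mn{func}(r)$. For such ontologies, closing a satisfiable database under the role inclusions gives a least model without new elements. The minimal partial answers of \cite{LP} therefore coincide with the complete answers.

\paragraph{Enumeration.}
The query is fixed. We use deterministic unit-cost RAMs with registers of $O(\log\|D\|)$ bits, linear-time sorting, and constant-time lookup tables indexed by tuples of fixed length. A query is in \dlc{} if, after preprocessing $D$ in time $O(\|D\|)$, its answers can be output without repetition and with constant delay. It is in \cdlin{} if, in addition, the enumeration phase writes to only a constant number of registers.

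Full acyclic CQs are in \cdlin{} \cite{BDG}. If the join tree is rooted at an atom containing a variable $x$, the same algorithm can enumerate, for any given value of $x$ and as often as desired, the answers with that value.

\paragraph{Entropy.}
Random variables take finitely many values and logarithms are binary. We write $H$ for entropy and $I$ for mutual information. The \emph{total correlation} of $Y_1,\dots,Y_m$ is $\sum_iH(Y_i)-H(Y_1,\dots,Y_m)$. For a tuple $t$ and a set $S$ of positions, $t|_S$ is the restriction of $t$ to $S$.

\section{Upper Bounds}\label{sec:upper}

For every PCP instance $\mathcal I$ and every $k\geq3$, we construct a full and connected CQ $q_{\mathcal I,k}$, computable from $\mathcal I$ and $k$, with the following property.

\begin{theorem}\label{thm:upper}
If $\mathcal I$ has no solution, then $q_{\mathcal I,k}$ is in \cdlin.
\end{theorem}

The construction starts from an entropy inequality.

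\begin{proposition}\label{prop:entropy}
From $\mathcal I$ one can compute a number $n$ and non-empty lists $\mathcal P,\mathcal N$ of non-empty subsets of $[n]$ such that
$$\ell(\xi)=\sum_{S\in\mathcal P}H(\xi|_S)-\sum_{S\in\mathcal N}H(\xi|_S)$$
has the following properties.
\begin{enumerate}
\item If $\mathcal I$ has no solution, then $\ell(\xi)\geq0$ for every $n$-tuple $\xi$ of random variables.
\item If $\mathcal I$ has a solution, then $\ell(\xi)=-1$ for some $\xi$ that is uniform on a linear subspace $R_0$ of a product of $n$ finite $\mathbb F_2$-vector spaces.
\end{enumerate}
\end{proposition}

Let $c=2|\mathcal N|$. For a finite non-empty $n$-ary relation $R$, put
$$\beta(R)=\prod_{S\in\mathcal P}\bigl|\{t|_S: t\in R\}\bigr|\cdot\prod_{S\in\mathcal N}\bigl|\{(t,t')\in R^2: t|_S=t'|_S\}\bigr|.$$

\begin{lemma}\label{lem:beta}
If $\mathcal I$ has no solution, then $\beta(R)\geq|R|^c$ for all $R$. Otherwise, $\beta(R_0)=|R_0|^c/2$.
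\end{lemma}
\begin{proof}
Let $\xi$ be uniform on $R$. The factor for $S\in\mathcal P$ is at least $2^{H(\xi|_S)}$. By Jensen's inequality, the factor for $S\in\mathcal N$ is at least $|R|^22^{-H(\xi|_S)}$. Thus $\beta(R)\geq2^{\ell(\xi)}|R|^c$. For a subspace, every $\xi|_S$ is uniform on its support and equality holds.
\end{proof}

We first build a full CQ $q^\circ$ that uses three constants $\bot,\mn a,\mn b$. Let $\kappa=k-1$. The symbols $\mn R$, $\mn P_S$ (for $S\in\mathcal P$), $\mn U$ and $\mn{Nb}$ are \emph{moded}: their first argument is called the mode. The symbols $\mn E$ and $\mn{Gate}$ are binary. The query has three parts.

The \emph{search part} $\varphi$ has $n$-tuples of variables $t_1,\dots,t_c$, jointly written $\bar t$, and variables $u_i,v_i$ for $i\in[\kappa]$. It is
\begin{multline*}
\bigwedge_{i\leq c}\Bigl(\mn R(\mn a,t_i)\wedge\bigwedge_{S\in\mathcal P}\mn P_S(\mn a,t_i|_S)\Bigr)\\
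\wedge\bigwedge_{i\leq\kappa}\bigl(\mn U(\mn a,u_i)\wedge\mn{Nb}(\mn b,\bar t,u_i,v_i)\bigr)\wedge\bigwedge_{i<j\leq\kappa}\mn E(v_i,v_j).
\end{multline*}
Informally, $\bar t$ names a vertex, $v_i$ is its neighbour number $u_i$, and these vertices form a $k$-clique.

The \emph{clock part} is $\psi_1\wedge\psi_2$, with a variable $s$ as the mode of every atom. The formula $\psi_1$ consists of the following groups of atoms, each on its own fresh variables apart from $s$:
\begin{itemize}
\item for each member $S$ of $\mathcal P$, one $\mn P_S$-atom;
\item for each member $S$ of $\mathcal N$, two $\mn R$-atoms that share exactly the variables at the positions in $S$;
\item $2\kappa$ groups consisting of one $\mn U$-atom.
\end{itemize}
The formula $\psi_2$ is $\bigwedge_{i\leq2\kappa}\mn{Nb}(s,\bar y,y,y_i)$, again on fresh variables.

The \emph{ground part} $\gamma$ contains $\mn E(\bot,\bot)$ and, for $\mn m\in\{\mn a,\mn b\}$, the atoms $\mn{Gate}(\bot,\mn m)$ and $A(\mn m,\bot,\dots,\bot)$ for all moded $A$.

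Let $q^\circ=\varphi\wedge\mn{Gate}(u_1,s)\wedge\psi_1\wedge\psi_2\wedge\gamma$. We obtain $q_{\mathcal I,k}$ by replacing the three constants with fresh answer variables $\bar z$ and prepending $\bar z$ to every atom. The result is full, connected and free of constants. Using a variable such as $s$ to make one CQ behave like a union is in the spirit of \cite{MO}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sort the facts by their first three arguments. This splits the database into slices, one for each value of $\bar z$. In each slice we have to evaluate $q^\circ$, with the constants interpreted by that value, not necessarily injectively. We discard the slices in which $\gamma$ fails. Each remaining slice has an answer, so it suffices to treat one slice.

Let $R'$ be the set of all $t$ such that $\mn R(\mn a,t)$ and all $\mn P_S(\mn a,t|_S)$ hold. Let $U'=\{u:\mn U(\mn a,u)\}$. For $\bar t\in(R')^c$, let $L(\bar t)$ list the pairs $(u,v)$ with $u\in U'$ and $\mn{Nb}(\mn b,\bar t,u,v)$. The non-empty lists can be computed in linear time. A \emph{trial} is a tuple $\bar t$ together with $\kappa$ members of $L(\bar t)$. Every answer to $\varphi$ is a trial, and we can step through the trials and test each in constant time and memory.

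Let $\mu(\bar t,u)$ be the number of pairs in $L(\bar t)$ with first component $u$. Then $|L(\bar t)|\leq|U'|\max_u\mu(\bar t,u)$. Since $xy\leq x^2+y^2$, the number $\Gamma$ of trials satisfies
\begin{equation}\label{eq:trials}
\Gamma=\sum_{\bar t}|L(\bar t)|^\kappa\leq|R'|^c|U'|^{2\kappa}+\sum_{\bar t,u}\mu(\bar t,u)^{2\kappa}.
\end{equation}

The \emph{completions} of an answer to $\varphi$ are the answers to the acyclic CQ $\mn{Gate}(u_1,s)\wedge\psi_1\wedge\psi_2$ with the same value of $u_1$. By $\gamma$, the constant map to $\bot$ is an answer to $\varphi$. Let $T$ be the number of its completions. Taking $s=\mn a$ and mapping the other variables of $\psi_2$ to $\bot$ gives $T\geq\beta(R')|U'|^{2\kappa}$. By Lemma~\ref{lem:beta}, this is at least the first summand in \eqref{eq:trials}. Taking $s=\mn b$ and mapping the other variables of $\psi_1$ to $\bot$ shows that $T$ is at least the second summand. Hence $\Gamma\leq2T$.

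We enumerate the $T$ answers that extend the constant map, and after each of them we test two more trials. Whenever a trial is an answer to $\varphi$ other than the constant map, we output it with all its completions before we continue. When the $T$ answers are used up, all trials have been tested. The delay is constant, nothing is repeated, and we maintain only a constant number of pointers.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

For \dlc{} we use the \emph{low-degree clique hypothesis}: there is a $k\geq3$ such that for no $\delta>0$ can $k$-cliques be detected in time $O(m)$ in graphs with $m$ edges and maximum degree at most $m^\delta$. We relate it to existing conjectures at the end of the section. Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The set of full connected CQs in \cdlin{} is not recursively enumerable, and in particular undecidable.
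\item Under the low-degree clique hypothesis, the same is true for \dlc.
\end{enumerate}
\end{theorem}

Point~1 relies on a lower bound for finding monochromatic copies of a pattern. A \emph{pattern} is a family $F_1,\dots,F_\rho$ of distinct $f$-element subsets of $[b]$ such that every element of $[b]$ lies in at least two of them. Fix a pattern and an integer $a\geq0$. Let $d$ be a power of two and $w=d^{2\rho}$.

A \emph{candidate} is a pair $(j,\bar x)\in[w^a]\times[w]^b$. Its \emph{entries} are the triples $(j,i,\bar x|_{F_i})$ for $i\in[\rho]$. There are $N=\rho w^{a+f}$ entries in total, and any $\rho-1$ entries of a candidate determine it. A \emph{colouring} $\chi$ maps entries to $[d]$. A \emph{match} is a candidate whose entries all have the same colour. For uniformly random $\chi$, the expected number of matches is $M=w^{a+b}/d^{\rho-1}$. Since $b>f$, we have $N=o(M)$ as $d\to\infty$.

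\begin{theorem}\label{thm:list}
Fix a pattern, $a$, a RAM program and a constant $C$. As $d\to\infty$, for all but an $o(1)$ fraction of the colourings there is no initial memory content with at most $CN$ non-zero registers from which the program outputs every match within $CM$ steps while writing to at most $C$ registers. Registers have $O(\log N)$ bits. Repetitions and additional outputs are allowed.
\end{theorem}

We always apply the theorem in the following form.
\begin{itemize}
\item[($*$)] Suppose that each colouring yields a database of size $O(N)$, that the expected number of answers to $q$ on it is $O(M)$, and that every match can be read off from some answer by table lookups. Then $q\notin\cdlin$.
\end{itemize}
Indeed, by Markov's inequality half of the colourings yield $O(M)$ answers. On these, the enumeration phase would be a program that Theorem~\ref{thm:list} excludes. Before proving Theorem~\ref{thm:main}, we draw two direct consequences.

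\begin{theorem}\label{thm:dich}
\leavevmode
\begin{enumerate}
\item A full self-join free CQ is in \cdlin{} if and only if it is acyclic.
\item $q_\Diamond\in\dlc\setminus\cdlin$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $a=0$. For Point~1, let $q$ be cyclic. By \cite{BFMY}, its Gaifman graph has a chordless cycle of length at least four, or a clique that is contained in no atom. Let $Y$ be such a cycle or a minimal such clique, and identify $Y$ with $[b]$. The maximal intersections of atoms with $Y$ are the edges of the cycle, or all $(b-1)$-element subsets of $Y$. In both cases they form a connected pattern.

An entry $(1,i,\bar x|_{F_i})$ of colour $v$ defines an assignment that maps each $y\in F_i$ to $(x_y,v)$ and all variables outside $Y$ to a fixed constant. For each atom, choose an $F_i$ that contains its intersection with $Y$, and add the images of the atom under the assignments for this $i$. As $q$ is self-join free and the pattern is connected, answers correspond bijectively to matches. Now apply ($*$).

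For Point~2, membership in \dlc{} is shown in \cite{CS}. Use the pattern $\{1,2\},\{2,3\},\{1,4\},\{3,4\}$. An entry for $\{y,y'\}$ of colour $v$ yields an edge between $(y,x_y,v)$ and $(y',x_{y'},v)$, directed as in $q_\Diamond$. Every match is an answer. Every answer maps $x_1$ to layer~1, $x_3$ to layer~3, and each of $x_2,x_4$ to layer~2 or~4. In expectation, there are $2w^3/d$ answers with $x_2=x_4$ and at most $4w^4/d^3$ others. This is $O(M)$, so ($*$) applies.
\end{proof}

We return to $q_{\mathcal I,k}$. When $\mathcal I$ has a solution, there are databases on which the clock part has too few answers.

\begin{lemma}\label{lem:hard}
Let $\mathcal I$ have a solution. There is a $\delta>0$ such that, given a graph $G$ with $m$ edges and maximum degree at most $m^\delta$, one can compute in time $O(m)$ a database on which $q_{\mathcal I,k}$ has
\begin{enumerate}
\item $O(m)$ answers with $u_1=\bot$, and
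\item one further answer for each ordered $k$-clique of $G$, from which the clique can be read off by table lookups, and no other answers.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $G$ has no isolated vertices. Let $g=|R_0|^c\geq2$ and $\delta=1/(2\kappa\log g)$. Let $e$ be least with $g^e\geq2m$. Then $g^e=O(m)$ and $m^{2\kappa\delta}\leq2^e$. Let $R$ be the $e$-th direct power of $R_0$, again an $n$-ary relation. Both $\beta$ and cardinality are multiplicative, so Lemma~\ref{lem:beta} gives
$$|R|^c=g^e\quad\text{and}\quad\beta(R)\,m^{2\kappa\delta}\leq g^e2^{-e}2^e=O(m).$$
Give each vertex $x$ its own code $\bar t_x\in R^c$. With distinct fresh constants $\bot,\mn a,\mn b,\mn c$, take the following facts:
\begin{itemize}
\item those in $\gamma$, and $A(\mn c,\bot,\dots,\bot)$ for all moded $A$;
\item $\mn R(\mn a,t)$ and $\mn P_S(\mn a,t|_S)$ for $t\in R$ and $S\in\mathcal P$;
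\item $\mn U(\mn a,i)$ and $\mn{Gate}(i,\mn c)$ for $1\leq i\leq m^\delta$;
\item $\mn{Nb}(\mn b,\bar t_x,i,y)$ and $\mn E(x,y)$ whenever $y$ is the $i$-th neighbour of $x$.
\end{itemize}
Prepend $(\bot,\mn a,\mn b)$ to all facts. The construction takes time $O(m)$.

If $u_1=\bot$, then the $\mn{Nb}$-atoms force all variables of $\varphi$ to $\bot$, and $s\in\{\mn a,\mn b\}$. For $s=\mn a$, the formula $\psi_2$ has one answer and $\psi_1$ has $O(\beta(R)m^{2\kappa\delta})$, since $\bot$ adds one answer to each group. For $s=\mn b$, the formula $\psi_1$ has one answer and $\psi_2$ has $2m+1$.

If $u_1\neq\bot$, then $s=\mn c$ and the clock part has exactly one answer. Moreover, $\bar t=\bar t_x$ for a vertex $x$, and $v_1,\dots,v_\kappa$ are pairwise adjacent neighbours of $x$. They determine $u_1,\dots,u_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The PCP instances without a solution are not recursively enumerable. By Theorem~\ref{thm:upper}, it suffices to show that $q_{\mathcal I,k}$ is outside the respective class when $\mathcal I$ has a solution. Let $\delta$ be as in Lemma~\ref{lem:hard}.

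For Point~1, let $k=3$ and use the pattern $\{1,2\},\{2,3\},\{1,3\}$ with $a\geq2/\delta$. An entry for $j$ and $\{y,y'\}$ of colour $v$ yields an edge between $(j,y,x_y,v)$ and $(j,y',x_{y'},v)$. The resulting graph has $N$ edges and degree at most $2w\leq N^\delta$, and its triangles are the matches. On the database from Lemma~\ref{lem:hard}, the expected number of answers is $O(N)+6M=O(M)$. Apply ($*$).

For Point~2, take $k$ from the hypothesis. Run a \dlc{} algorithm on the database from Lemma~\ref{lem:hard} until it stops or outputs an answer with $u_1\neq\bot$. This detects $k$-cliques in time $O(m)$.
\end{proof}

The \emph{vertex-unbalanced triangle detection hypothesis} \cite{BC} says that for no $\alpha\in(0,1]$ can triangles be detected in time $O(n^{1+\alpha})$ in tripartite graphs with parts of sizes $n$, $\Theta(n^\alpha)$ and $\Theta(n^\alpha)$. A conjecture in \cite{ABKZ} says that triangle detection in $n$-vertex graphs of maximum degree $\sqrt n$ needs time $n^{2-o(1)}$, even with randomization.

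\begin{lemma}
Each of these two statements implies the low-degree clique hypothesis with $k=3$.
\end{lemma}
\begin{proof}
Suppose that triangles can be detected in linear time up to degree $m^\delta$, where w.l.o.g.\ $\delta\leq1/2$. Let $\alpha=\delta/2$. In both cases we build a graph of degree $O(n^\alpha)$, and add a disjoint matching to ensure $m\geq n$.

In the first case, split the large part into groups of about $n^\alpha$ vertices and give each group its own copy of the two small parts. This yields $O(n^{1+\alpha})$ edges.

In the second case, partition the vertices randomly into $\lceil n^{1/2-\alpha}\rceil$ classes. With high probability, each class has $O(n^{1/2+\alpha})$ vertices and each vertex has $O(n^\alpha)$ neighbours in each class. The disjoint union of the subgraphs induced by all triples of classes then has $O(n^{2-\alpha})$ edges. It has a triangle if and only if the input does.
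\end{proof}

\section{Role Inclusions and Unions}

Self-joins can be traded for an ontology or for a union.

\begin{theorem}\label{thm:ext}
Both points of Theorem~\ref{thm:main} also hold for
\begin{enumerate}
\item non-empty OMQs from $(\mathcal{ELIHF},\mathrm{CQ})$ whose CQ is self-join free and connected, for complete and for minimal partial answers;
\item unions of full self-join free CQs.
\end{enumerate}
\end{theorem}
\begin{proof}
For Point~1, start from $q=q_{\mathcal I,k}$. For each symbol $A$ of $q$ of arity $r$, put role names $A_1,\dots,A_r$ into $\Sigma$ and declare them functional. Replace the $j$-th atom $A(x_1,\dots,x_r)$ of $q$ with $\exists y_j\bigwedge_iA_i^j(y_j,x_i)$, for fresh role names $A_i^j$, and add the inclusions $A_i\sqsubseteq A_i^j$. The new CQ is self-join free and connected, and the resulting OMQ $Q$ is non-empty.

Satisfiability of a $\Sigma$-database $D$ can be checked in linear time. If $D$ is unsatisfiable, then all tuples are answers, and these are easy to enumerate. Otherwise $Q(D)=q(D^*)$, where $D^*$ contains $A(a_1,\dots,a_r)$ whenever some $b$ satisfies $A_i(b,a_i)\in D$ for all $i$. By functionality, $D^*$ is computable in linear time. Conversely, every database for $q$ is of the form $D^*$ for a $D$ computable in linear time. Hence $Q$ and $q$ belong to the same classes.

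For Point~2, drop all modes. Take a copy $\psi_{i,j}$ of $\psi_1$ for each $i\in[c]$ and $j\in[\kappa]$, and a copy $\psi'_j$ of $\psi_2$ for each $j\in[\kappa]$. Give every atom of these \emph{clock CQs} its own relation symbol. Let $\varphi'$ have the variables of $\varphi$, the atoms $\mn E_{ij}(v_i,v_j)$ for $i<j$, and the following:
\begin{itemize}
\item each copy of $\mn R$, $\mn P_S$ and $\mn U$ from $\psi_{i,j}$, on $t_i$, $t_i|_S$ and $u_j$, respectively;
\item each copy of $\mn{Nb}$ from $\psi'_j$, on $(\bar t,u_j,v_j)$.
\end{itemize}
Pad all these CQs to a common arity with fresh unary atoms on fresh variables. Put the padding symbols of the clock CQs also on one padding variable of $\varphi'$. Our UCQ is the union of $\varphi'$ with the union $B$ of the clock CQs.

Let $\mathcal I$ have no solution. Since the clock CQs are acyclic and membership of a tuple can be tested in constant time, $B\in\cdlin$ by the union technique of \cite{DS}. We may assume that no padding relation is empty, as otherwise $\varphi'$ has no answers. Define $R'_i$, $U'_j$, $L_j$ and $\mu_j$ as in Section~\ref{sec:upper}, from the atoms of $\varphi'$ on $t_i$, $u_j$ and $(\bar t,u_j,v_j)$. The number of trials is
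$$\sum_{\bar t}\prod_j|L_j(\bar t)|\leq\sum_j\Bigl(\max_i|R'_i|^c|U'_j|^{2\kappa}+\sum_{\bar t,u}\mu_j(\bar t,u)^{2\kappa}\Bigr)\leq2\kappa|B(D)|.$$
Step through the trials, extend each successful one by all padding values, and output the resulting tuples that are not in $B(D)$. At most $(2\kappa+1)|B(D)|$ steps produce no output. After every $2\kappa+1$ such steps, output one answer to $B$, and output the remaining ones at the end. This is a \cdlin{} algorithm.

If $\mathcal I$ has a solution, take the database from Lemma~\ref{lem:hard} before the last step, without modes and without the facts containing $\bot$. Interpret each copy of a symbol like the original, and all padding symbols by the same singleton. Then $B$ has $O(m)$ answers, and the answers to $\varphi'$ correspond to ordered $k$-cliques and can be recognized by lookups. Conclude as for Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

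The known enumeration dichotomies cannot be completed to an effective classification of all CQs, UCQs or $\mathcal{ELIHF}$-based OMQs. For \cdlin{} this is unconditional. Three questions remain. Can the low-degree clique hypothesis be replaced by the plain triangle conjecture? Our ontology-free CQs have unbounded arity; is the problem still undecidable over graphs? And can acyclic self-join free CQs that are not free-connex be excluded from \cdlin{} unconditionally? For them, the obstacle is the removal of duplicates, which Theorem~\ref{thm:list} does not address.

\appendix

\section{Proofs for Section~\ref{sec:upper}}

We prove Proposition~\ref{prop:entropy}. We describe a system of random variables that contains scaled-down copies of itself. If $\mathcal I$ has no solution, a certain potential is at most half of itself, up to the total violation of the system's constraints. This gives the inequality. The cube construction below, which amplifies a penalty and then reduces the number of tests, is modelled on gap amplification \cite{Dinur}. Lemma~\ref{lem:embed} uses the copying technique of \cite{ZY}.

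\subsection{The Inequality}

\paragraph{Matrices.}
We begin with a standard encoding, cf.\ \cite{BlC}. Let $\mathcal I$ consist of pairs of words over $\{1,2\}$, indexed by $\sigma\in[s]$, and read words as numbers in base~3. Appending pair $\sigma$ changes the values $(x,y)$ of two words to $(x',y')$ by an affine map with non-negative integer coefficients. So there is a matrix $L_\sigma\in\mathbb N^{7\times7}$ that maps
$$(1,x,y,x^2,xy,y^2,z)\quad\text{to}\quad(1,x',y',x'^2,x'y',y'^2,1).$$
Let $\alpha_0=(0,0,0,-1,2,-1,1)$ and let $e_1$ be the first unit vector. Then $\alpha_0L_{\sigma_T}\cdots L_{\sigma_1}e_1$ equals $1$ if $\sigma_1\cdots\sigma_T$ is a solution, and is at most $0$ otherwise.

Let $\lambda\geq1$ be the largest row sum of the $L_\sigma$. Let $\mathcal A$ be the least set that contains $\alpha_0$ and is closed under $\alpha\mapsto\alpha L_\sigma/\lambda$. Every $\alpha\in\mathcal A$ has $\|\alpha\|_1\leq5$. If $\mathcal I$ has no solution, its first coordinate is at most $0$. Put $\Lambda=30\lambda$ and $K=2s\lambda$. Choose $j$ such that $r=8+3j$ satisfies $2^j\geq12\lambda r^2$, and let $j_0=\lceil\log r\rceil$.

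\paragraph{Frames.}
A \emph{frame} $\fr X$ is a sequence of $r$ pairs $(P_i,Q_i)$ of random variables, called its components. We write $X$ for the tuple of all components and $X_J$ for those at the positions in a set $J$. The \emph{product} of frames is formed by tupling corresponding components. For a jointly distributed variable $W$, let
\begin{align*}
\pi(\fr X|W)&=\sum_{i\leq r}I(P_i;Q_i|W),\\
f_\alpha(\fr X|W)&=\sum_{i\leq7}\alpha_iH(P_i|W)-\Lambda\,\pi(\fr X|W).
\end{align*}
The potential $v(\fr X)$ is the supremum of $f_\alpha(\fr X|W)$ over all $\alpha\in\mathcal A$ and all $W$ on extensions of the probability space. It is at most $5H(X)$, hence finite. Frames $\fr X,\fr Y$ are \emph{linked by} $T$ if $H(X_J|Y_J,T)=H(Y_J|X_J,T)=0$ for every singleton $J$.

\paragraph{The system.}
We list \emph{base variables} and \emph{constraints}. A base frame is a frame of fresh base variables.

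\emph{Cubes.} For each $\sigma$, take base frames $\fr X^u$ for $u\in\{0,1\}^j$, and a base variable $T_e$ for each edge $e=\{u,u'\}$ of this cube. The constraints say that
\begin{itemize}
\item $H(X^u|P_i^u,Q_i^u)=0$ for all $u$ and $i$;
\item $\fr X^u$ and $\fr X^{u'}$ are linked by $T_e$, and $H(T_e|X^u,X^{u'})=0$.
\end{itemize}
Let $(P_0^u,Q_0^u)$ be the pair consisting of a constant and $X^u$. Define a frame $\fr C^\sigma$ with the following pairs $(P'_i,Q'_i)$.
\begin{itemize}
\item For $i\leq8$, let $P'_i=(P^u_{g_i(u)})_u$ and $Q'_i=(Q^u_{g_i(u)})_u$. For $i\leq7$, the map $g_i$ takes each value $i'\in[7]$ exactly $(L_\sigma)_{ii'}$ times and is $0$ elsewhere. The map $g_8$ is onto $[r]$ and depends only on the first $j_0$ bits.
\item For each direction $l\in[j]$, there are three \emph{direction pairs} $(S_{l,0},S_{l,1})$, $(S_{l,0},T_l)$ and $(S_{l,1},T_l)$. Here $S_{l,x}$ is the tuple of all $X^u$ with $u_l=x$, and $T_l$ is the tuple of all $T_e$ in direction $l$.
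\end{itemize}

\emph{Product.} Take a base variable $U$. Let $\fr U$ have first pair $(U,\mathrm{const})$ and all other pairs $(\mathrm{const},U)$. Put $\fr B=\fr U\times\fr C^1\times\dots\times\fr C^s$. Also take a base frame $\fr A$ and a base variable $V$.

\emph{Embeddings.} To require that $\fr X$ \emph{embeds $m$ times into} $\fr Z$, we take fresh base frames $\fr Y^1,\dots,\fr Y^m$ and fresh base variables $T,N$. The constraints say that
\begin{itemize}
\item $\fr X$ and each $\fr Y^t$ are linked by $T$, and $I(X;T)=0$;
\item $\fr Z$ and $\fr Y^1\times\dots\times\fr Y^m$ are linked by $N$;
\item the total correlation of $N,Y^1,\dots,Y^m$ is $0$.
\end{itemize}
We require that each $\fr X^u$ of each cube embeds $K$ times into $\fr A$, and that $\fr A$ embeds once into $\fr B$.

Every constraint says that a non-negative quantity vanishes. For an arbitrary joint distribution of the base variables, let $\varepsilon$ be the sum of these quantities. We set
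$$\ell=C\varepsilon-f_{\alpha_0}(\fr B|V),$$
for an integer $C$ determined below. This is an integer combination of joint entropies of base variables, which defines $\mathcal P$ and $\mathcal N$. Adding the set of all base variables to both lists makes them non-empty.

\subsection{Instances without a Solution}

We write $x\lesssim y$ if $x\leq y+C'\varepsilon$, where $C'$ depends only on $\mathcal I$, and $x\approx y$ if this holds in both directions. In particular, $C'$ does not depend on the distribution, on $W$ or on $\alpha$. Each use of these symbols below abbreviates an explicit finite sum of constraints, so all constants $C'$ are computable from $\mathcal I$.

We say that $Z$ \emph{determines} $Y$ if $H(Y|Z)\lesssim0$. This is transitive and persists under conditioning on any $W$. Every pair of $\fr C^\sigma$ determines $(X^u)_u$ and is determined by it.

\begin{lemma}\label{lem:chain}
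Let $(P^t,Q^t)$ and $X^t$ determine each other for each $t$ in a finite range. Put $P=(P^t)_t$, $Q=(Q^t)_t$ and $W_t=(W,X^1,\dots,X^{t-1})$. Then $H(P|W)\gtrsim\sum_tH(P^t|W_t)$, likewise for $Q$, and $H(P,Q|W)\approx\sum_tH(P^t,Q^t|W_t)$.
\end{lemma}
\begin{proof}
Apply the chain rule. Replacing the earlier $P^{t'}$ in a condition by the $X^{t'}$ can only decrease the entropy, up to the error. Replacing the earlier pairs by the $X^{t'}$ preserves it, up to the error.
\end{proof}

\begin{lemma}\label{lem:cube}
$v(\fr C^\sigma)\lesssim\lambda\max_uv(\fr X^u)$, where $u$ ranges over the cube for $\sigma$.
\end{lemma}
\begin{proof}
Fix $\alpha$ and $W$, and let $p=\pi(\fr C^\sigma|W)$.

\emph{The copies are nearly independent.} For every $u$,
\begin{equation}\label{eq:indep}
I\bigl(X^u;(X^{u'})_{u'\neq u}\,\big|\,W\bigr)\leq p.
\end{equation}
To see this, let $Z_l$ collect the $X^{u'}$ for which $l$ is the first bit where $u'$ differs from $u$. By the chain rule, the left side is $\sum_lI(X^u;Z_l|Z_{l+1},\dots,Z_j,W)$. The $l$-th term is at most $I(S_{l,0};S_{l,1}|W)$, since $X^u,Z_{l+1},\dots,Z_j$ lie on one side of direction $l$ and $Z_l$ lies on the other.

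\emph{The copies have nearly equal entropies.} For an edge $e=\{u,u'\}$ in direction $l$ and any $J$,
\begin{align*}
H(X^u_J|W)&\leq H(X^u_J|T_e,W)+I(X^u;T_e|W)\\
&\lesssim H(X^{u'}_J|W)+I(S_{l,u_l};T_l|W).
\end{align*}
A shortest path uses each direction at most once. Hence, for all $u,u'$,
\begin{equation}\label{eq:align}
|H(X^u_J|W)-H(X^{u'}_J|W)|\lesssim p.
\end{equation}

\emph{One copy has a small penalty.} Split the cube into $2^{j-j_0}$ blocks by fixing the last $j-j_0$ bits, and order the blocks. Pair~8 and the direction pairs for $l\leq j_0$ are tuples of their restrictions to the blocks. For a block $y$, let $W_y$ consist of $W$ and all $X^u$ from earlier blocks. Let $p_y$ be the sum of the mutual informations of these restricted pairs in $y$, given $W_y$. Lemma~\ref{lem:chain} gives $\sum_yp_y\lesssim p$. Choose $y$ with $p_y\lesssim2^{j_0-j}p$, let $W'=W_y$, and fix a vertex $o$ of $y$.

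The proof of \eqref{eq:align} applies inside $y$, with $W'$ in place of $W$. Its bound is the contribution $p^*$ of the direction pairs to $p_y$. For $i\in[r]$, choose $u$ in $y$ with $g_8(u)=i$. Then $I(P^u_i;Q^u_i|W')\leq p_y-p^*$, and comparing three entropies gives
$$I(P^o_i;Q^o_i|W')\lesssim I(P^u_i;Q^u_i|W')+3p^*\leq3p_y.$$
Since $2^{j_0}<2r$, we obtain
\begin{equation}\label{eq:gain}
\pi(\fr X^o|W')\lesssim6r^22^{-j}p\leq p/(2\lambda).
\end{equation}

\emph{The matrix is applied.} For $i\leq7$, the variable $P'_i$ consists of at most $\lambda$ non-constant components from distinct copies. By \eqref{eq:indep}, $H(P'_i|W)$ is within $\lambda p$ of the sum of their entropies given $W$. By \eqref{eq:align}, moving each of them to the copy $o$ costs $p$. By \eqref{eq:indep}, replacing $W$ with $W'$ costs another $p$ each. Thus
$$\Bigl|H(P'_i|W)-\sum_{i'}(L_\sigma)_{ii'}H(P^o_{i'}|W')\Bigr|\lesssim3\lambda p.$$
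Using $\|\alpha\|_1\leq5$, $\Lambda=30\lambda$ and \eqref{eq:gain}, we conclude that
$$f_\alpha(\fr C^\sigma|W)\lesssim\sum_{i'}(\alpha L_\sigma)_{i'}H(P^o_{i'}|W')-15\lambda p\lesssim\lambda f_{\alpha L_\sigma/\lambda}(\fr X^o|W').\qedhere$$
\end{proof}

\begin{lemma}\label{lem:embed}
If the system requires that $\fr X$ embeds $m$ times into $\fr Z$, then $m\,v(\fr X)\lesssim v(\fr Z)$.
\end{lemma}
\begin{proof}
Given $W$, we find $W^*$ with $H(Z_J|W^*)\approx mH(X_J|W)$ for all $J$. Only the joint distribution of $X$ and $W$ matters, so we may assume that $W$ is independent of the base variables given $X$. Then $I(X;T|W)\leq I(X,W;T)=I(X;T)\lesssim0$. Hence, for all $t$,
$$H(X_J|W)\approx H(X_J|W,T)\approx H(Y^t_J|W,T).$$
Generate $W^t$ from $Y^t$ according to the conditional distribution of $(W,T)$ given $Y^t$, using independent randomness for each $t$. The total correlation of $N,(Y^1,W^1),\dots,(Y^m,W^m)$ equals that of $N,Y^1,\dots,Y^m$. It does not increase when we apply a function to each argument. So $W^*=(N,W^1,\dots,W^m)$ satisfies
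$$H(Z_J|W^*)\approx H(Y^1_J,\dots,Y^m_J|W^*)\approx\sum_tH(Y^t_J|W^t)\approx mH(X_J|W).\qedhere$$
\end{proof}

Now assume that $\mathcal I$ has no solution. Then $f_\alpha(\fr U|W)=\alpha_1H(U|W)\leq0$ for all $\alpha\in\mathcal A$ and all $W$. When $f_\alpha$ is expanded into entropies, $H(P_i|W)$ and $H(Q_i|W)$ have negative coefficients, because $\Lambda>5$. Lemma~\ref{lem:chain}, applied to the factors of $\fr B$, therefore gives the first step in
$$v(\fr B)\lesssim\sum_\sigma v(\fr C^\sigma)\lesssim\frac{s\lambda}{K}\,v(\fr A)\lesssim\frac12\,v(\fr B).$$
The other steps use Lemmas~\ref{lem:cube} and~\ref{lem:embed}. As $v(\fr B)$ is finite, $f_{\alpha_0}(\fr B|V)\leq v(\fr B)\leq C\varepsilon$ for a computable integer $C$. This is the $C$ in the definition of $\ell$, and Point~1 follows.

\subsection{Instances with a Solution}

A \emph{linear frame} is a finite $\mathbb F_2$-vector space $M$ with $r$ pairs of linear maps $(P_i,Q_i)$ such that each $x\mapsto(P_ix,Q_ix)$ is a bijection onto the product of the two images. Applying the maps to a uniformly random element gives a frame, a \emph{realization} of $M$. It has $\pi=0$. Let $\mathrm{rk}(M)$ be the vector of the ranks of $P_1,\dots,P_7$.

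Take independent realizations $\fr X^u$ of $M$, with underlying elements $x^u$, and put $T_{\{u,u'\}}=x^u+x^{u'}$. All cube constraints hold, and $\fr C^\sigma$ is a realization of a linear frame $\Phi_\sigma(M)$. The operation $\Phi_\sigma$ commutes with direct sums, and $\mathrm{rk}(\Phi_\sigma(M))=L_\sigma\mathrm{rk}(M)$.

Next, let $\fr X$ and $\fr Z$ be independent realizations of $M$ and $M^m\oplus M'$, with underlying elements $x$ and $(y^1,\dots,y^m,z)$. Let $\fr Y^t$ be the realization given by $y^t$, and put $T=(x+y^t)_t$ and $N=z$. Then all constraints for embedding $\fr X$ $m$ times into $\fr Z$ hold.

Let $\sigma_1\cdots\sigma_T$ be a solution. Let $M_0=\mathbb F_2$, with first pair $(\mathrm{id},0)$ and all other pairs $(0,\mathrm{id})$, and let $M_t=\Phi_{\sigma_t}(M_{t-1})$. Put
$$A=\bigoplus_{t=0}^TM_t^{K^{T-t}},\qquad B_\sigma=\bigoplus_{t:\,\sigma_t=\sigma}M_{t-1}^{K^{T-t}}.$$
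Then $A\cong M_0^{K^T}\oplus\bigoplus_\sigma\Phi_\sigma(B_\sigma)$, and $B_\sigma^K$ is a direct summand of $A$.

Let $\fr U$ realize $M_0^{K^T}$, let the frames of cube $\sigma$ realize $B_\sigma$, and let $\fr A$ realize $A$, all independently. Then $\fr B$ realizes $A$ too, and the two preceding constructions give $\varepsilon=0$. Let $V$ be the part of the element underlying $\fr B$ that lies outside the summand $M_T$. Then $f_{\alpha_0}(\fr B|V)=\alpha_0\,\mathrm{rk}(M_T)=1$, so $\ell=-1$. All base variables are linear functions of one uniformly random vector, so their joint distribution is uniform on a subspace. This proves Point~2.

\section{Proofs for Section~\ref{sec:lower}}

We prove Theorem~\ref{thm:list}. The idea is to label memory cells with the entries that they give away. An encoding argument shows that no short computation can repeatedly predict the colours of entries before it sees their labels. But a computation that finds many matches does just that, because the last entry of a match is determined by the others. Since new labels enable new predictions, we repeat the argument for a constant number of rounds.

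All constants below are independent of $d$ and $\chi$. Note that $\log N=\Theta(\log d)$.

\subsection{Colourings, Cells and Windows}

Let $\deg(e)$ be the number of matches that contain the entry $e$. Its expectation is $\mu=w^{b-f}/d^{\rho-1}=\rho M/N$. Two distinct entries lie in at most $w^{b-f-1}=o(\mu)$ common candidates. Two candidates that share only one entry are matches independently. So the variance of $\deg(e)$ is at most $\mu\rho w^{b-f-1}=o(\mu^2)$. By Markov's inequality, all but an $o(1)$ fraction of the colourings satisfy
\begin{equation}\label{eq:regular}
\sum_e|\deg(e)-\mu|=o(N\mu).
\end{equation}
By counting, all but a $2^{-N}$ fraction have Kolmogorov complexity at least $N\log d-N$ given $d$. Fix a colouring $\chi$ with both properties, for large $d$. Suppose that there is a memory content as described in the theorem.

Store this content in a perfect hash table \cite{FKS}. This gives a read-only array of $O(N)$ \emph{cells} of $O(\log N)$ bits, with $O(1)$ probes per instruction. An input tape is treated as part of the memory. We measure time in probes, charging at least one per instruction. A \emph{configuration} consists of the program counter, the head position, and the addresses and contents of the registers written so far. There are at most $N^{C_1}$ configurations, for a constant $C_1$.

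Choose a constant $p\geq2$ with $d^{p/2}\geq N^{C_1+\rho}$, and let $L=\rho!\,p^\rho$. By the sunflower lemma \cite{ER}, any $L$ candidates, viewed as sets of entries, include $p$ whose pairwise intersections all equal one set, the \emph{core}. Their parts outside the core are the \emph{petals}, which are non-empty and pairwise disjoint.

Cut the run into \emph{windows}, each containing the first outputs of exactly $L$ matches, and ignore the remainder. By \eqref{eq:regular}, there are $(1+o(1))M/L$ windows. At least half of them are \emph{short}, meaning that they take at most $t$ probes, for a suitable constant $t$. Put
$$h=t(\rho p+1)+1,\qquad\xi=\frac1{8\rho Lhp},\qquad\theta=2^{-\rho p-1}.$$

\subsection{Labelling the Cells}

We proceed in $h$ \emph{rounds} of $p$ \emph{stages} each. A stage may \emph{publish} cells, attach entries as \emph{labels} to unpublished cells, and declare entries \emph{bad}. Every cell will have $O(1)$ labels. The \emph{record} of a cell consists of its content and its labels, each with the stage that attached it. Each stage will publish cells whose records have total length at most $\theta\xi N\log d/(20hp)$.

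Fix a round, and call a label \emph{old} if it was attached in an earlier round. A \emph{seed} consists of a configuration, a list of at most $\rho-1$ entries, and $p$ instructions. It defines a run of the program from that configuration, which need not be reachable. Instruction $i$ specifies the following.
\begin{itemize}
\item A time $\tau_i$, where $\tau_1\leq\dots\leq\tau_p\leq t$. Let $D_i$ be the set of cells read by the first $\tau_i$ probes.
\item A candidate $z_i$, in one of two ways. Either it points to an output made by time $\tau_i$. Or it points to $\rho-1$ entries of $z_i$, each in the seed's list or among the old labels of the cells in $D_i$.
\item One of the $\rho$ entries of $z_i$, the \emph{target} $e_i$.
\end{itemize}
The instruction is \emph{valid} if all this is well defined and $e_i$ is not an entry of $z_1,\dots,z_{i-1}$. There are only $O(1)$ possible instructions. So the set $\mathcal S_0$ of all seeds has size $O(N^{C_1+\rho-1})<d^{p/2}$.

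Stage $i$ of the round defines a set $\mathcal S_i\subseteq\mathcal S_{i-1}$. Choose a constant $\eta>0$ so small that the current records of any $2\eta$ fraction of the cells have total length at most $\theta\xi N\log d/20$. Let $g=\lceil\eta^{-t}\rceil$. For an entry $e$, let $\mathcal S^e$ contain the seeds in $\mathcal S_{i-1}$ whose $i$-th instruction is valid with target $e$. Let $\mathcal T^e\subseteq\mathcal S^e$ contain those for which $z_i$ is a match. The \emph{support} of a seed is the set of unpublished cells in $D_i$.

We form disjoint \emph{groups} within $\mathcal T^e$. Each seed with empty support is a group by itself. From the others, repeatedly remove a group of $g$ seeds with pairwise disjoint supports, as long as possible. Let $n_e$ be the number of groups. Among the seeds left over, take a maximal family with disjoint supports, and let $K_e$ be the union of its supports. Then $|K_e|\leq gt$, and every seed in $\mathcal T^e$ whose support avoids $K_e$ is in a group. Declare $e$ bad at this stage if
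$$gn_e>|\mathcal S^e|/\sqrt d.$$

Now publish every cell that lies in more than $\Delta$ of the sets $K_e$. There are at most $gtN/\Delta$ such cells, so a large enough constant $\Delta$ respects the bound on published records. To every other cell, attach the at most $\Delta$ entries $e$ for which it lies in $K_e$.

Let $\mathcal S_i$ consist of the seeds that lie in some $\mathcal T^e$ such that, at this stage, $e$ is not bad and no cell in $D_i$ is published or receives the label $e$. The support of such a seed avoids $K_e$. Hence
$$|\mathcal S_i|\leq\sum_{e\text{ not bad}}gn_e\leq|\mathcal S_{i-1}|/\sqrt d.$$
Consequently, $\mathcal S_p=\emptyset$ in every round.

\begin{claim}
At each stage, fewer than $\xi N$ entries are bad.
\end{claim}
\begin{proof}
Suppose otherwise for stage $i$ of some round. We give a short description of $\chi$, using the records as they are at the start of this stage.

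Sample each cell with probability $\eta$. Independently, put each entry into a set $G$ with probability $1/2$. Call a seed in $\mathcal S^e$ \emph{visible} if its support is sampled and all entries of $z_1,\dots,z_i$ other than $e$ are in $G$. A group for $e$ \emph{succeeds} if it contains a visible seed and $e\notin G$.

With probability at least $1-(1-\eta^t)^g\geq1/2$, some seed of the group has a sampled support. The first such seed satisfies the conditions on $G$ with probability at least $2^{-\rho p}$. So each group succeeds with probability at least $\theta$. For a bad $e$, it follows that at least $\theta n_e/2>0$ groups succeed with probability at least $\theta/2$. Let $F$ be the set of bad entries for which this happens. It is disjoint from $G$ and has expected size at least $\theta\xi N/2$. The sample exceeds a $2\eta$ fraction of the cells with probability $o(1)$. Fix an outcome in which it does not, and in which $|F|\geq\theta\xi N/3$.

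The description contains the following.
\begin{enumerate}
\item The sets $F$ and $G$, the sample, and the earlier stages at which each cell was published and each entry was bad. This takes $O(N)$ bits.
\item The records of all published and sampled cells. This takes at most $\theta\xi N\log d/10$ bits.
\item The colours of all entries outside $F$.
\end{enumerate}
From this, a decoder can list the visible seeds in $\mathcal S^e$ for each $e\in F$. It simulates every seed up to time $\tau_i$, and discards it if a cell is unavailable or an entry other than $e$ is outside $G$. To check membership in $\mathcal S_{i-1}$, it needs only the records of $D_i$, Item~1, and the colours of the entries of $z_1,\dots,z_{i-1}$. By validity, $e$ is not among these entries.

Each visible seed votes for the colour of the first entry of $z_i$ other than $e$. There are at most $|\mathcal S^e|<gn_e\sqrt d$ votes. Seeds in groups vote for $\chi(e)$, which therefore gets at least $\theta n_e/2$ votes. So $\chi(e)$ is among the $2g\sqrt d/\theta$ most popular colours. We complete the description with its rank, in $\frac12\log d+O(1)$ bits. The total length is at most
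$$N\log d-\tfrac16\theta\xi N\log d+\tfrac1{10}\theta\xi N\log d+O(N).$$
For large $d$, this contradicts the choice of $\chi$.
\end{proof}

\subsection{A Window That Keeps Predicting}

Over all stages, at most $N/(8\rho L)$ entries are bad. By \eqref{eq:regular}, they lie in at most $(1+o(1))M/(8L)$ matches. After the last round, there are $O(N)$ pairs of distinct entries that label a common cell. Each pair lies in $o(\mu)$ candidates, so $o(M)$ matches contain such a pair. Hence there is a short window none of whose $L$ matches contains a bad entry or such a pair.

Fix this window and a sunflower of $p$ of its matches. Let $D$ be the set of at most $t$ cells read by the first $t$ probes from the start of the window. We show that in every round one of the following happens:
\begin{itemize}
\item a cell in $D$ is published;
\item a cell in $D$ receives, as a label that it did not have before the round, one of the at most $\rho p$ entries of the sunflower.
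\end{itemize}
At most $t(\rho p+1)<h$ such events are possible, so this yields a contradiction.

Fix a round. We build a seed from the initial configuration of the window, with the core as its list. For an entry in a petal, consider the first of the $t$ probes that reads a cell having this entry as an old label. If there is none, its time is $\infty$. In each petal, choose as the target an entry whose time is largest.

If this time is $\infty$, let $\tau=t$ and let the instruction point to the output of the match. Otherwise, let $\tau$ be one less than this time. The other entries of the petal have strictly smaller times, since no cell carries two entries of the match as labels. So the instruction can point to the other $\rho-1$ entries of the match. Order the instructions by $\tau$.

All instructions are valid, because the petals are disjoint. Every $z_i$ is a match, no target is bad, and $e_i$ is not an old label of any cell in $D_i$. Yet the seed is not in $\mathcal S_p=\emptyset$. So at some stage $i$ of the round, a cell in $D_i\subseteq D$ is published or receives the label $e_i$. This is one of the two events above, and Theorem~\ref{thm:list} is proved.

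\end{document}
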